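\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\e}{\varepsilon}

\title[The local limit of uniform spanning trees by double counting]{The local limit of uniform spanning trees\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Nachmias and Peres that uniform spanning trees of regular graphs of growing degree converge locally to the Poisson$(1)$ branching process conditioned to survive. Each vertex in turn tries to make a random neighbor its parent, and a double count shows that few attempts fail. The almost regular and quenched versions are proved as well.
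\end{abstract}

\maketitle

\section{Introduction}

A finite connected graph has finitely many spanning trees, and choosing among them with equal probabilities gives its {\bf uniform spanning tree} (UST). The {\bf local limit} of a sequence of such trees \cite{BS} records what is seen within a bounded distance of a random vertex. The purpose of this paper is to prove the following theorem from first principles.

\begin{thm}[Nachmias and Peres \cite{NP}]\label{thm:main}
For each $n$ let $G_n$ be a finite, simple, connected $d(n)$-regular graph, and suppose that $d(n)\to\infty$. Then the USTs of the graphs $G_n$ converge locally to the Poisson$(1)$ branching process conditioned to survive forever.
\end{thm}

We prove it in an explicit form, with a rate. For a finite rooted tree $T$ of height $r\geq 1$, let $T_r$ be its last level, let $\stab_T$ be its group of root-preserving automorphisms, and put
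$$ p_T=\frac{|T_r|\,e^{-|V(T)|+|T_r|}}{|\stab_T|}\, . $$
We write $B_H(v,r)$ for the ball of radius $r$ around $v$ in $H$, and $\cong$ for isomorphism of rooted graphs.

\begin{thm}\label{thm:rate}
For every finite rooted tree $T$ of height $r\geq1$ there is a constant $C_T$ with the following property. If $\Gamma$ is the UST of a finite, simple, connected $d$-regular graph, $d \geq 1$, and $X$ is an independent uniform vertex, then
$$ \big|\Prob\big(B_\Gamma(X,r)\cong T\big)-p_T\big|\leq \frac{C_T}{\sqrt d}\, . $$
\end{thm}

The two extensions given in \cite{NP}, to almost regular graphs and to quenched convergence, come from the same argument; see Theorem \ref{thm:ext}.

Here is the idea. Root a UST at a fixed vertex and visit the other vertices once each. The visited vertex picks a uniform neighbor and makes it its parent, unless that neighbor is one of its descendants. Every such step keeps the tree uniform. Few picks are refused, because an edge outside the tree closes a cycle, all edges of this cycle are equally likely to be the one outside the tree, and in only two of these cases does that edge join a vertex to a descendant. So the final UST is nearly the {\bf $1$-out graph}, in which each vertex is joined to an independent uniform neighbor. For that graph, $p_T$ comes from multiplying probabilities.

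\medskip

Theorem \ref{thm:main} goes back to Grimmett \cite{Gr} for complete graphs. Burton and Pemantle \cite{BP} obtained the same limit under additional hypotheses on the graphs, and Hladk\'y, Nachmias and Tran \cite{HNT} treated dense graphs. The proof in \cite{NP} uses electric networks: it develops variants of Foster's theorem and needs a separate tightness argument. The result has since been extended to determinantal processes by Nachmias and Peled \cite{NPd} and to weighted networks by K\'usz \cite{Ku}.

The closest work, and the simplest earlier proof that we know, is by M\'esz\'aros and Peled \cite{MP}. The plan of coupling the UST with the $1$-out graph is theirs. They show that a good coupling exists by combining two substantial theorems: Kostochka's lower bound on the number of spanning trees \cite{Ko}, which refines an argument of Alon \cite{Al}, and Marton's inequality between transportation distance and relative entropy \cite{Ma}. A second moment argument then passes from edges to balls. What is new here is the explicit coupling of Proposition \ref{prop:coupling} and its analysis by Lemma \ref{lem:desc}. These two short arguments replace both theorems, so that our proof uses nothing about the UST beyond its definition. They also remove a logarithmic factor from the coupling bound of \cite{MP}; see Section \ref{sec:mindeg}.

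Several ingredients have precedents. The number of neighbors of a vertex that are its descendants, and its relation to spanning subgraphs with one cycle, are familiar from work on the looping constant by Levine and Peres \cite{LP} and Kassel and Wilson \cite{KW}. The bias by cycle length that drives Lemma \ref{lem:desc} appears there, and earlier in Dhar and Dhar \cite{DD}. The path counting in Lemma \ref{lem:edit} is like that of \cite[Lemma 4.1]{NP}. Local computations for $1$-out models like the one in Section \ref{sec:oneout} can be found in \cite{LiP}, \cite[Section 1.3]{NPd} and \cite{Ku}. We prove everything that we use.

The remainder of the introduction recalls local limits (Section \ref{sec:local}), reduces Theorem \ref{thm:main} to Theorem \ref{thm:rate} (Section \ref{sec:pgw}), states the extensions (Section \ref{sec:ext}) and fixes notation (Section \ref{sec:notation}).

\subsection{Local limits}\label{sec:local}
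For a multigraph $H$, the {\bf ball} $B_H(v,r)$ is rooted at $v$ and consists of the vertices within distance $r$ of $v$ and the edges having an endpoint within distance $r-1$ of $v$. When $H$ is a tree this is the usual induced ball. Random finite trees $\Gamma_n$ {\bf converge locally} to a random rooted tree $(\Gamma_\infty,o)$ if $B_{\Gamma_n}(X_n,r)$ converges in distribution to $B_{\Gamma_\infty}(o,r)$ for each $r$. Here $X_n$ is a uniform vertex of $\Gamma_n$, and balls are considered up to isomorphism.

\subsection{Poisson Galton--Watson trees}\label{sec:pgw}
The Poisson$(1)$ branching process {\bf conditioned to survive forever} is obtained by conditioning generation $h$ to be non-empty and letting $h\to\infty$. We include the standard computation of its law; compare \cite[Section 1.2]{NP}.

\begin{proof}[Proof of Theorem \ref{thm:main} given Theorem \ref{thm:rate}]
Let $T$ have height $r$, and let $c_x$ be the number of children of a vertex $x\notin T_r$. The group $\stab_T$ acts freely on the $\prod_x c_x!$ ways of ordering all children, so $T$ corresponds to $\prod_x c_x!/|\stab_T|$ ordered trees. The first $r$ generations of the unconditioned process form a given one of these with probability $\prod_x (e^{-1}/c_x!)$. Hence they are isomorphic to $T$ with probability $p_T/|T_r|$. Since generation $r$ has mean size $1$,
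\begin{equation}\label{eq:sumone}
\sum_{T\text{ of height }r}p_T=1\, ,
\end{equation}
where the sum is over isomorphism classes.

The probability $q_h$ that generation $h$ is non-empty satisfies $q_{h+1}=1-e^{-q_h}$, so $q_h\to0$ and $q_{h+1}/q_h\to1$. Conditioning on this event multiplies the probability of seeing $T$ by $\big(1-(1-q_{h-r})^{|T_r|}\big)/q_h$, which tends to $|T_r|$. Thus $(p_T)$ is the law of the ball of radius $r$ in the conditioned process. By \eqref{eq:sumone}, Theorem \ref{thm:rate} gives convergence in distribution to this law.
\end{proof}

\subsection{Extensions}\label{sec:ext}
The following class of graphs was introduced in \cite{NP}.

\begin{defin}\label{def:almost}
Finite, simple, connected graphs $G_n$ form a {\bf high degree almost regular} sequence if there are positive numbers $d=d(n)\to\infty$ and $\delta=\delta(n)\to0$ such that the interval $[(1-\delta)d,(1+\delta)d]$ contains the average degree of $G_n$ and the degrees of all but at most $\delta|V(G_n)|$ of its vertices.
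\end{defin}

For $T$ of height $r$, let $Y_T(H)$ be the number of vertices $v$ with $B_H(v,r)\cong T$. The next statement contains Theorems 1.4 and 1.5 of \cite{NP}.

\begin{thm}\label{thm:ext}
Let $\Gamma_n$ be the UST of $G_n$, where $\{G_n\}$ is high degree almost regular. For every finite rooted tree $T$ of height $r\geq1$,
$$ \frac{Y_T(\Gamma_n)}{|V(G_n)|}\longrightarrow p_T $$
in $L^1$, and hence in probability. In particular, the conclusion of Theorem \ref{thm:main} holds for $\{G_n\}$.
\end{thm}

\subsection{Notation}\label{sec:notation}
\begin{itemize}
\item $G=(V,E)$ is a simple connected graph with $N\geq2$ vertices, average degree $\bar d=2|E|/N$ and $\tau$ spanning trees. Its UST is $\Gamma$. Neighbors and degrees refer to $G$ unless we say otherwise.
\item $T$ is a fixed rooted tree of height $r\geq 1$ with $k$ vertices, and $m=k-|T_r|$. Implicit constants depend only on $T$.
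\item Each $v\in V$ independently picks a uniform neighbor $f(v)$. The $1$-out graph $F$ is the multigraph on $V$ with one edge $\{v,f(v)\}$ for each $v$.
\item For multigraphs $H,H'$ on $V$, we write $|H\triangle H'|$ for the least number of single edge insertions and deletions that turn $H$ into $H'$.
\end{itemize}

\section{Preliminaries}

\subsection{Changing a few edges}
One edge can affect many balls, but only boundedly many balls of a given shape. This is why no tightness estimate will be needed.

\begin{lemma}\label{lem:edit}
Any two multigraphs $H,H'$ on $V$ satisfy
$$ |Y_T(H)-Y_T(H')|\leq 2k^{r-1}\,|H\triangle H'|\, . $$
\end{lemma}

\begin{proof}
We may assume that $H$ and $H'$ differ in a single edge $\{x,y\}$. By symmetry it suffices to bound the number of $v$ such that $B_H(v,r)\cong T$ and $B_{H'}(v,r)\neq B_H(v,r)$. Such a $v$ is the end of a path in $H$ of length at most $r-1$ that starts at $x$ or $y$. All edges of $H$ meeting this path belong to $B_H(v,r)$, so its vertices have degree at most $k-1$ in $H$. There are at most $2\sum_{j=0}^{r-1}(k-1)^j\leq 2k^{r-1}$ such paths.
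\end{proof}

\subsection{The $1$-out graph}\label{sec:oneout}
A {\bf copy} of $T$ is a rooted subtree of $G$, not necessarily induced, that is isomorphic to $T$. Each copy is the image of exactly $|\stab_T|$ {\bf embeddings}, that is, injective graph homomorphisms from $T$ to $G$.

\begin{lemma}\label{lem:copy}
Let $S$ be a copy of $T$ with root $v$ and last level $S_r$. Put $I=V(S)\setminus S_r$ and $a_u=\Prob(f(u)\in I)$ for $u \in V$. Then
\begin{equation}\label{eq:copy}
\Prob\big(B_F(v,r)=S\big)=\sum_{w\in S_r}\ \prod_{x\in V(S)\setminus\{w\}}\frac1{\deg(x)}\ \prod_{u\notin V(S)\setminus\{w\}}(1-a_u)\, .
\end{equation}
\end{lemma}

\begin{proof}
The event says that the edges of $F$ meeting $I$ are exactly the $k-1$ edges of $S$, each occurring once. In that case exactly one vertex $w$ of $S$ picks an edge outside $S$. This edge avoids $I$, so $w\in S_r$. Working outwards from $w$, we see that each edge of $S$ is picked by its endpoint farther from $w$. The event is therefore the disjoint union, over $w\in S_r$, of the following events: each $x\in V(S)\setminus\{w\}$ picks the next vertex on its path to $w$ in $S$, and no other vertex of $G$ picks a vertex of $I$. Independence gives \eqref{eq:copy}.
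\end{proof}

\begin{cor}\label{cor:oneout}
If $G$ is $d$-regular and $d\geq 2k$, then $\E Y_T(F)=(p_T+O(1/d))N$.
\end{cor}

\begin{proof}
Here $a_u\leq k/d$ and $\sum_{u\in V}a_u=m$. The last product in \eqref{eq:copy} omits only $k-1$ vertices, so it equals $e^{-m}+O(1/d)$. Each copy thus has probability $(1+O(1/d))|T_r|e^{-m}d^{-(k-1)}$. Building $T$ one leaf at a time shows that the number of embeddings lies between $N(d-k)^{k-1}$ and $Nd^{k-1}$. Multiply these estimates and divide by $|\stab_T|$.
\end{proof}

\section{Descendants and unicycles}

Fix a vertex $\rho\in V$. In a spanning tree $t$, the {\bf ancestors} of a vertex $u$ are the vertices other than $u$ on the path from $u$ to $\rho$. The first of them is the {\bf parent} of $u$, and $u$ is a {\bf descendant} of each of them. Let $D_t(v)$ be the number of neighbors of $v$ in $G$ that are descendants of $v$ in $t$. A {\bf unicycle} is a connected spanning subgraph of $G$ with exactly one cycle.

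\begin{lemma}\label{lem:desc}
We have $\ \sum_{v\in V}\E D_\Gamma(v)\leq 2N\sqrt{\bar d}$.
\end{lemma}

\begin{proof}
Put $L=\sqrt{\bar d}\geq1$. Given a spanning tree $t$, call an edge of $G$ {\bf vertical} if one endpoint is a descendant of the other, and {\bf long} if the distance in $t$ between its endpoints exceeds $L$. Then $\sum_v D_t(v)$ is the number of vertical edges. A vertical edge is determined by its descendant endpoint and the distance in $t$ to its other endpoint. So at most $LN$ vertical edges are not long.

There are at most $\tau|E|$ pairs $(t,e)$ in which $e$ is long for $t$. In such a pair $e\notin t$, so $U=t+e$ is a unicycle. Group the pairs according to $U$. If the cycle $C$ of $U$ has length $\ell$, then $\ell-1>L$, and the group of $U$ consists of the $\ell$ pairs $(U-e',e')$ with $e'\in C$. Let $z$ be the vertex of $C$ closest to $\rho$ in $U$. In the tree $U-e'$, the endpoints of $e'$ are joined by the path $C-e'$, whose closest vertex to $\rho$ is $z$. Hence $e'$ is vertical if and only if $z$ is one of its endpoints, which holds for exactly two of the $\ell$ pairs.

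It follows that at most $2\tau|E|/L$ pairs are both long and vertical. Dividing by $\tau$, the expected number of vertical edges is at most $LN+2|E|/L=2N\sqrt{\bar d}$.
\end{proof}

\section{The coupling}

\begin{prop}\label{prop:coupling}
The UST and the $1$-out graph of $G$ can be coupled so that
$$ \E|\Gamma\triangle F|\leq 2\sum_{v\in V}\frac{\E D_\Gamma(v)}{\deg(v)}\, . $$
\end{prop}

\begin{proof}
To {\bf update} a spanning tree $t$ at $v\neq\rho$, perform the following Metropolis step. If $f(v)$ is a descendant of $v$, do nothing and call $v$ {\bf refused}. Otherwise replace the edge from $v$ to its parent by $\{v,f(v)\}$. The result is a spanning tree in which $v$ has the same descendants as before and every other vertex has the same parent. If the update can turn $t$ into $t'\neq t$, then it does so with probability $1/\deg(v)$, and it turns $t'$ into $t$ with the same probability. Its transition matrix is thus symmetric, so it preserves the uniform distribution.

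Start with a UST independent of $f$, update it once at each $v\neq\rho$ in a fixed order, and let $\Gamma$ be the final tree. By induction, the tree just before the update at $v$ is uniform and independent of $f(v)$. Therefore $\Gamma$ is a UST, and $v$ is refused with probability $\E D_\Gamma(v)/\deg(v)$. Declare $\rho$ refused too; the same formula holds for it, as $D_\Gamma(\rho)=\deg(\rho)$. Every vertex $v$ that is not refused has parent $f(v)$ in $\Gamma$. So $|\Gamma\triangle F|$ is at most twice the number of refused vertices.
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By enlarging $C_T$ we may assume that $d\geq2k$. Proposition \ref{prop:coupling} and Lemma \ref{lem:desc} give a coupling with $\E|\Gamma\triangle F|\leq 4N/\sqrt d$. By Lemma \ref{lem:edit} and Corollary \ref{cor:oneout},
\[ \Prob\big(B_\Gamma(X,r)\cong T\big)=\frac{\E Y_T(\Gamma)}N=\frac{\E Y_T(F)}N+O(d^{-1/2})=p_T+O(d^{-1/2})\, . \qedhere \]
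\end{proof}

\section{Almost regular graphs and the quenched version}

Let $G=G_n$, $d$ and $\delta$ be as in Definition \ref{def:almost}. Let $A$ be the set of vertices whose degree lies outside $[(1-\delta)d,(1+\delta)d]$, so that $|A|\leq\delta N$. Since $G$ is simple, $N\to\infty$. Among the results of Sections 2--4, only Corollary \ref{cor:oneout} assumed regularity, and we begin by replacing it.

\begin{lemma}\label{lem:oneoutalmost}
For a high degree almost regular sequence, $\E Y_T(F)/N\to p_T$.
\end{lemma}

\begin{proof}
It suffices to prove that $\liminf \E Y_T(F)/N\geq p_T$ for every $T$ of height $r$. Indeed, $\sum_{T}Y_T(F)\leq N$, so Fatou's lemma and \eqref{eq:sumone} then give
$$ \limsup \E Y_T(F)/N\leq 1-\sum_{T'\not\cong T}p_{T'}=p_T\, . $$

Put $b(x)=\sum_{u\in A}\Prob(f(u)=x)$ and $W=\{x\notin A: b(x)\leq\sqrt\delta\}$. Since $\sum_x b(x)=|A|$, we have $|W|\geq(1-\delta-\sqrt\delta)N$. For a copy $S$ of $T$ with all its vertices in $W$, the numbers $a_u$ of Lemma \ref{lem:copy} satisfy
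$$ \sum_{u\in A}a_u\leq m\sqrt\delta\, ,\qquad \sum_{u\notin A}a_u\leq m\,\frac{1+\delta}{1-\delta}\, ,\qquad \max_{u\notin A}a_u\leq\frac{m}{(1-\delta)d}\, . $$
So $\max_u a_u=o(1)$ and $\sum_u a_u\leq m+o(1)$. The probability in \eqref{eq:copy} is therefore at least $(1-o(1))|T_r|e^{-m}d^{-(k-1)}$, uniformly in $S$. It remains to find $(1-o(1))Nd^{k-1}$ embeddings of $T$ in the induced graph $G[W]$.

Write $\deg_W$ for the degree in $G[W]$; it is at most $\Delta=(1+\delta)d$. The sums of $\deg(x)$ over $W$ and over $V$ are both $(1+o(1))dN$. Hence only $o(dN)$ edges meet $V\setminus W$, and
$$ \sigma:=\sum_{x\in W}\big(\Delta-\deg_W(x)\big)=o(dN)\, . $$
Build $T$ one leaf at a time, and let $M_i$ count the embeddings in $G[W]$ of the tree formed by the first $i$ vertices. Suppose that the next leaf is attached to $y$. For each $x\in W$, at most $\Delta^{i-1}$ of these embeddings send $y$ to $x$, and each of them extends in at least $\deg_W(x)-k$ ways. Thus
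$$ M_{i+1}\geq(\Delta-k)M_i-\Delta^{i-1}\sigma\, . $$
Since $M_1=|W|$, induction gives $M_k\geq(1-o(1))Nd^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
In Proposition \ref{prop:coupling}, bound each term with $v\in A$ by $1$ and apply Lemma \ref{lem:desc} to the others. This gives
$$ \E|\Gamma\triangle F|\leq 2\delta N+\frac{4N\sqrt{(1+\delta)d}}{(1-\delta)d}=o(N)\, , $$
so $\E|Y_T(\Gamma)-Y_T(F)|=o(N)$ by Lemma \ref{lem:edit}. By the same lemma, changing one value of $f$ changes $Y_T(F)$ by at most $4k^{r-1}$. Revealing the independent values of $f$ one at a time therefore writes $Y_T(F)-\E Y_T(F)$ as a sum of $N$ martingale increments, each bounded by $4k^{r-1}$. These are orthogonal, so $\operatorname{Var}Y_T(F)=O(N)$. Together with Lemma \ref{lem:oneoutalmost}, this shows that $\E|Y_T(\Gamma)/N-p_T|\to0$. Taking expectations gives $\Prob(B_\Gamma(X,r)\cong T)\to p_T$, and local convergence follows as in Section \ref{sec:pgw}.
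\end{proof}

\section{Concluding remarks and open problems}

\subsection{Graphs of large minimum degree}\label{sec:mindeg}
For graphs of minimum degree $\kappa\geq 2$, Theorem 1 of \cite{MP} provides a coupling in which the UST and the $1$-out graph differ in $O(N\log\kappa/\sqrt\kappa)$ edges on average. A weighted form of Lemma \ref{lem:desc} removes the logarithm. (In \cite{MP} the double edges of $F$ are merged, which can only decrease $|\Gamma\triangle F|$.)

\begin{prop}
If $G$ has minimum degree $\kappa$, then the coupling of Proposition \ref{prop:coupling} satisfies $\E|\Gamma\triangle F|\leq 4N/\sqrt\kappa$.
\end{prop}

\begin{proof}
Give each vertex $x$ the weight $1/\deg(x)$ and put $\e=\kappa^{-1/2}$. Each vertical edge contributes the weight of its ancestor endpoint to $\sum_v D_t(v)/\deg(v)$. Call an edge from $u$ to an ancestor $v$ {\bf light} if the ancestors of $u$, up to and including $v$, have total weight at most $\e$. For each $u$, the light edges from $u$ contribute at most $\e$ in total.

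Edges of $t$ are light, and every vertical edge that is not light closes a cycle whose vertices weigh more than $\e$ in total. Let $M$ be the number of unicycles with such a cycle. Give each edge of $G$ the sum of the weights of its endpoints. Then $E$ has weight $N$, and the edges of each such cycle weigh more than $2\e$ in total. Summing the weight of $e$ over all pairs $(t,e)$ gives $2\e M\leq\tau N$. As in Lemma \ref{lem:desc}, each unicycle arises from two vertical pairs, and each of these contributes at most $1/\kappa$. Hence
\[ \sum_{v}\frac{\E D_\Gamma(v)}{\deg(v)}\leq \e N+\frac{2M}{\kappa\tau}\leq \e N+\frac{N}{\e\kappa}=\frac{2N}{\sqrt\kappa}\, . \qedhere \]
\end{proof}

\subsection{The rate of convergence}
By Cayley's formula, a given vertex of the complete graph is a leaf of the UST with probability $(1-1/N)^{N-2}=e^{-1}+\Theta(1/N)$. So the error in Theorem \ref{thm:rate} can be of order $1/d$. Our argument does not decide whether it can be larger.

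\medskip
\noindent{\bf Question.} Does Theorem \ref{thm:rate} hold with $C_T/d$ in place of $C_T/\sqrt d$?

\begin{thebibliography}{99}
\footnotesize

\bibitem{Al} N. Alon, The number of spanning trees in regular graphs, \emph{Random Structures Algorithms} 1 (1990), 175--181.

\bibitem{BS} I. Benjamini and O. Schramm, Recurrence of distributional limits of finite planar graphs, \emph{Electron. J. Probab.} 6 (2001), no. 23.

\bibitem{BP} R. Burton and R. Pemantle, Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances, \emph{Ann. Probab.} 21 (1993), 1329--1371.

\bibitem{DD} D. Dhar and A. Dhar, Distribution of sizes of erased loops for loop-erased random walks, \emph{Phys. Rev. E} 55 (1997), R2093.

\bibitem{Gr} G. R. Grimmett, Random labelled trees and their branching networks, \emph{J. Austral. Math. Soc. Ser. A} 30 (1980), 229--237.

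\bibitem{HNT} J. Hladk\'y, A. Nachmias and T. Tran, The local limit of the uniform spanning tree on dense graphs, \emph{J. Stat. Phys.} 173 (2018), 502--545.

\bibitem{KW} A. Kassel and D. B. Wilson, The looping rate and sandpile density of planar graphs, \emph{Amer. Math. Monthly} 123 (2016), 19--39.

\bibitem{Ko} A. V. Kostochka, The number of spanning trees in graphs with a given degree sequence, \emph{Random Structures Algorithms} 6 (1995), 269--274.

\bibitem{Ku} \'A. K\'usz, The local limit of weighted spanning trees on balanced networks, arXiv:2512.25001.

\bibitem{LP} L. Levine and Y. Peres, The looping constant of $\mathbb Z^d$, \emph{Random Structures Algorithms} 45 (2014), 1--13.

\bibitem{LiP} N. Linial and Y. Peled, Enumeration and randomized constructions of hypertrees, \emph{Random Structures Algorithms} 55 (2019), 677--695.

\bibitem{Ma} K. Marton, A simple proof of the blowing-up lemma, \emph{IEEE Trans. Inform. Theory} 32 (1986), 445--446.

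\bibitem{MP} A. M\'esz\'aros and Y. Peled, Product approximations for uniform spanning trees and determinantal processes, arXiv:2610.11554.

\bibitem{NPd} A. Nachmias and Y. Peled, Local limits of determinantal processes, arXiv:2510.19563.

\bibitem{NP} A. Nachmias and Y. Peres, The local limit of uniform spanning trees, \emph{Probab. Theory Related Fields} 182 (2022), 1133--1161; arXiv:2011.08833.

\end{thebibliography}

\end{document}
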